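\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\def\T{{\mathcal T}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\cR{{\mathcal R}}
\def\cV{{\mathcal V}}
\def\cD{{\mathcal D}}
\def\cB{{\mathcal B}}
\def\w{{\bf w}}
\def\eps{\epsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}
\begin{document}

\title{Topological mixing of substitution tiling spaces and their deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark and Sadun gave a cohomological condition under which a generic
deformation of a substitution tiling space is weakly mixing. We obtain
topological mixing, in every dimension, when the expanding part of $H^1$
is unbounded along every line. If the substitution has no eigenvalue of
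modulus one on $H^1$, this condition is sharp: when it fails, no
deformation is topologically mixing. We also show that a self-similar
tiling space is topologically mixing exactly when its stretching factor
is not a Pisot number and every line acts transitively. In one dimension,
on any alphabet, a self-similar tiling flow is therefore topologically
mixing if and only if it is weakly mixing.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A tiling space is \emph{topologically mixing} if any two of its patches
can be found, up to an arbitrarily small error, at every sufficiently
large displacement from each other. Substitution systems are never mixing
in the sense of measure \cite{DK,So1}, but they can be topologically
mixing, and whether they are depends on the shapes of the tiles. Which
shapes have this property?

We work in the setting of Clark and Sadun \cite{CS}. Thus $\T$ is the
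space of tilings of $\R^d$ generated by a primitive substitution $\sigma$,
with amalgamation allowed, whose expansion is the dilation by $\lambda>1$.
The tilings are nonperiodic, and consist of translates of finitely many
polyhedra meeting face to face. We call $\T$ itself \emph{self-similar}.
A change of shape $f$ produces a space $\T_f$, whose conjugacy class
depends only on a class $[f]\in H^1(\T,\R^d)$. The classes that occur form
an open set. The action of $\sigma^*$ gives a splitting
\[
H^1(\T,\R)=PF\oplus E^+\oplus E^0\oplus E^-
\]
according to whether the eigenvalue is $\lambda$, or has modulus in
$(1,\lambda)$, equal to $1$, or less than $1$. Deformations in $PF$ are
linear, and those in $E^-$ preserve the conjugacy class. The main result
of \cite{CS} on the remaining deformations is the following.

\begin{thm}[{\cite[Theorem 1.7]{CS}}]\label{old}
If $E^+\oplus E^0\ne0$, then $\T_f$ is topologically weakly mixing for
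generic $f$.
\end{thm}

Weak mixing of these systems has since been studied quantitatively; see
\cite{ST,MS} and the references there. Much less is known about
topological mixing. After examples of Dekking and Keane \cite{DK}, Kenyon,
Sadun and Solomyak \cite{KSS} proved that it is equivalent to weak mixing
for substitutions on \emph{two letters} whose second eigenvalue is not of
modulus one. Their proof uses the fact that the population vectors of words
fill out a region of $\mathbb Z^2$. It was extended to random
substitutions, again on two letters, in \cite{MRST}. White \cite{W} found
mixing examples among Kenyon's planar tilings with complex expansion. We
know of no earlier general criterion for larger alphabets or for higher
dimensions.

Our first theorem strengthens the conclusion of Theorem \ref{old}. Its
hypothesis is:
\begin{itemize}
\item[(E)] For every nonzero $e\in\R^d$, some class in $E^+$ has unbounded
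integrals over segments parallel to $e$.
\end{itemize}

\begin{thm}[Theorems \ref{generic} and \ref{never}]\label{A}
If {\rm(E)} holds, then $\T_f$ is topologically mixing for a residual set
of classes $[f]$ of full Lebesgue measure. If {\rm(E)} fails and $E^0=0$,
then no $\T_f$ is topologically mixing.
\end{thm}

When $d=1$, condition (E) says only that $E^+\neq0$. The self-similar shape
is not generic, and for it we obtain a complete answer, with no assumption
on $E^0$.

\begin{thm}[Theorem \ref{selfsim}]\label{B}
$\T$ is topologically mixing if and only if $\lambda$ is not a Pisot number
and every one-parameter subgroup of $\R^d$ has a dense orbit in $\T$.
\end{thm}

Integers count as Pisot numbers. The second condition is automatic when
$d=1$, and Salem numbers are covered. Theorem \ref{B} comes from a
dichotomy for pairs of tilings.

\begin{thm}[Theorem \ref{pairs}]\label{C}
Assume the two conditions of Theorem \ref{B}, and let $x,y\in\T$. Either
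$(x,y)$ has a dense orbit in $\T\times\T$, or there are only finitely many
ways, up to translation, in which a tile of $x$ meets a tile of $y$.
\end{thm}

In Section 2 we superimpose two tilings and follow the overlaps through
the hierarchy. Overlaps go back to Solomyak \cite{So1}, and our hypothesis
(H) there is a form of the growth of excess used in \cite{DK,KSS}. In
Section 3 we prove Theorems \ref{B} and \ref{C}. The search for pairs that
differ by a translation of one coordinate follows Ratner \cite{Ra}, and
the accumulation of sumsets over many scales is in the spirit of
\cite{AK,H}; no results of those papers are used. Section 4 proves Theorem
\ref{A}. In Section 5 we specialize to one dimension and say what is left
open.

\section{Cocycles and Pairs of Tilings}

Write $T_zx=x-z$, let $B_r$ be the open ball of radius $r$ about $0$, and
write $x\sim_r y$ if $x$ and $y$ agree on $B_r$. We use the following
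standard facts \cite{So1,So2,CS}. The map $\sigma$ is a homeomorphism with
$\sigma T_z=T_{\lambda z}\sigma$. For any sufficiently large constant $D$,
which we take larger than the diameters of the tiles,
\begin{equation}\label{local}
x\sim_{r+D}y\ \Longrightarrow\ \sigma^nx\sim_{\lambda^nr+D}\sigma^ny
\qquad(r,n\ge0).
\end{equation}
For each $r$ there is $\rho(r)$ such that, for all $x,y$, we have
$T_zy\sim_rx$ for some $z\in B_{\rho(r)}$. There is a unique translation
invariant probability $\nu$, and $\sigma$ preserves it. The tilings are
linearly repetitive, so patch frequencies in cubes of side $r$ converge
uniformly at a rate $O(r^{-c})$, for some $c>0$ \cite{LP,AC}.

A \emph{cocycle} is a continuous vector-valued function $\alpha(x,z)$,
uniformly Lipschitz in $z$, that satisfies
\[
\alpha(x,z+z')=\alpha(x,z)+\alpha(T_zx,z')
\]
and depends on $x$ only through its patch on $B_{|z|+D}$. A
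\emph{coboundary} is a cocycle $h(T_zx)-h(x)$, where $h$ is continuous and
depends only on the patch on $B_D$. We increase $D$ whenever finitely many
new cocycles are introduced. Integration of pattern equivariant forms
identifies $H^1(\T,\R)$ with real cocycles modulo coboundaries \cite{KP},
and $\sigma^*\alpha(x,z)=\alpha(\sigma x,\lambda z)$. A \emph{recurrence}
of size $r$ is a pair $(x,b)$ with $T_bx\sim_rx$. A cocycle that vanishes
on all large recurrences is a coboundary \cite[Theorem 2.3]{CS}.

The mean $\int\alpha(x,z)\,d\nu(x)$ is linear in $z$, and by unique
ergodicity $\alpha$ differs from its mean by $o(|z|)$, uniformly in $x$.
The space $PF$ consists of the classes of linear functions of $z$, and
$E^+\oplus E^0\oplus E^-$ consists of the classes of mean zero
\cite[\S3]{CS}.

Let $P=\T\times\T$. The symbols $T_z$, $\sigma$ and $\sim_r$ apply to both
coordinates, and \emph{orbit} means orbit under the maps $T_z$. Put
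$S_e(x,y)=(x,T_ey)$, so that $\sigma S_e=S_{\lambda e}\sigma$. A pair $q$
is close to $p$ when $q\sim_rT_zS_ep$ with $r$ large and $z,e$ small. Let
$\osc$ denote the diameter of the set of values of a function. For the
rest of this section, fix a cocycle $U$ such that
\begin{equation}
\osc_{x\in\T}U(x,\lambda^ne)\longrightarrow\infty\quad(n\to\infty)
\qquad\text{for every }e\ne0. \tag{H}
\end{equation}

For $p=(x,y)$ put $\Psi_p(z)=U(x,z)-U(y,z)$. We call $p$ \emph{tame} on a
ball $B$ if
\[
\sup_{n\ge0}\ \osc_{\lambda^nB}\Psi_{\sigma^np}<\infty .
\]
This is equivalent to tameness of $T_zp$ on $B-z$, and to tameness of
$\sigma p$ on $\lambda B$. Tameness on $B_r$ depends only on the patch on
$B_{r+D}$, by \eqref{local}. A pair is tame on a ball if it is tame on each
member of a finite cover of that ball by balls. Diagonal pairs are tame.

\begin{lem}\label{isolate}
There is $\eps\in(0,1/4)$ such that, if $q'\sim_{D+1}S_eq$ with
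$|e|\le4\lambda\eps$, then for all large $n$
\begin{equation}\label{twin}
\osc_{x\in\T}U(x,\lambda^ne)\le
\osc_{B_{\lambda^n/4}}\Psi_{\sigma^nq}+\osc_{B_{\lambda^n/4}}\Psi_{\sigma^nq'}.
\end{equation}
In particular, if $q$ and $S_eq$ are tame on the same ball of radius $1/4$
and $|e|\le4\lambda\eps$, then $e=0$.
\end{lem}

\begin{proof}
Choose $k\geq 1$ with $\lambda^k/4\ge\rho(D+1)$, and put
$4\lambda\eps=\lambda^{-k}$. Let $q=(x,y)$ and $n\ge k$. On
$B_{\lambda^n/4}$ the cocycle identity gives
\[
\Psi_{\sigma^nq}(z)-\Psi_{\sigma^nq'}(z)
=U(T_z\sigma^ny,\lambda^ne)-U(\sigma^ny,\lambda^ne).
\]
Given any $x'$, find $z_0\in B_{\lambda^k/4}$ with
$T_{z_0}\sigma^ky\sim_{D+1}\sigma^{k-n}x'$, and put $z=\lambda^{n-k}z_0$.
Then $T_z\sigma^ny\sim_{\lambda^{n-k}+D}x'$, so
$U(T_z\sigma^ny,\lambda^ne)=U(x',\lambda^ne)$. This proves \eqref{twin},
and the last assertion follows from (H).
\end{proof}

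Let $Z$ be the set of pairs that are tame on $B_1$. Say that $p$ has
\emph{defect} $e$ if $|e|<2\lambda\eps$ and $S_{-e}p\in Z$. By Lemma
\ref{isolate} the defect is unique. If $p$ and $T_zp$ both have defects and
$|z|\le1/2$, then these defects are equal. Let $\delta(p)$ be the length of
the defect, or $2\lambda\eps$ if there is none. Then
$\delta(S_ep)\ge\delta(p)-|e|$. We call $p$ \emph{wild} if
$\delta(p)\ge\eps$, and write $W$ for the set of wild pairs.

\begin{lem}\label{wild}\leavevmode
\begin{enumerate}
\item If $p$ is wild, then $\delta(T_z\sigma p)\ge\lambda\eps$ for some
$|z|\le\lambda$.
\item If $|e|<\eps$ and $S_{-e}p$ is tame on $B_2$, then
$p\notin\overline W$.
\item For each $K$ there is $m_0$ such that every wild $p$ has
$\osc_{B_{2\lambda^m}}\Psi_{\sigma^mp}>K$ for some $m\le m_0$.
\item For each $r\ge D+1$ there is a finite set $Z_r\subset Z$ such that
every $q\in Z$ satisfies $q\sim_rT_zq_0$ for some $q_0\in Z_r$ and
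$|z|\le1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise the pairs $T_z\sigma p$, $|z|\le\lambda$, have a common defect
$e$ with $|e|<\lambda\eps$. Then $S_{-e}\sigma p$ is tame on $B_\lambda$,
so $p$ has defect $e/\lambda$ and is not wild.

(2) Every pair close enough to $p$ has a defect close to $e$.

(3) By (2), no pair in the compact set $\overline W$ is tame on $B_2$. For
each $m$ the stated inequality is an open condition on $p$.

(4) Since $Z$ is totally bounded, there is a finite $Z_r\subset Z$ such that
every $q\in Z$ satisfies $q\sim_rT_zS_eq_0$ with $q_0\in Z_r$ and
$|z|,|e|\le\eps$. Both $T_zq_0$ and $S_eT_zq_0$ are tame on $B_{1/2}$, so
$e=0$.
\end{proof}

\section{Self-Similar Tiling Spaces}

Let $\cV\subset\R^d$ be the group generated by the edge vectors of the
tiles, with a word length $\|\cdot\|$. Let $\cR\subset\cV$ be the subgroup
generated by the vectors of recurrences of size $D+1$, for the present
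value of $D$. It is finitely generated and $\lambda\cR\subset\cR$. So
$\lambda$ is an algebraic integer and $\Q\cR$ is a vector space over
$\Q(\lambda)$.

Let $\mu$ be a Galois conjugate of $\lambda$. Let $u:\cR\to\mathbb C$ be a
nonzero homomorphism with $u(\lambda b)=\mu u(b)$, and extend it additively
to $\cV$. Let $a_x(z)$ be the vertex of $x$ nearest to $z$, with ties
broken lexicographically, and let $\chi$ be a smooth bump function on
$B_1$ of integral $1$. Then
\[
U(x,z)=\int\chi(v)\,u\bigl(a_x(z+v)-a_x(v)\bigr)\,dv
\]
is a cocycle, equal to $u(b)$ on large recurrences $(x,b)$. Hence
\begin{equation}\label{scale}
U(\sigma x,\lambda z)=\mu U(x,z)+h(T_zx)-h(x)
\end{equation}
for some $h$. For $\mu=\lambda$ this says that the class of $U$ lies in
$PF\otimes\mathbb C$, so $u$ is the restriction of a linear map. Vectors of
$\cR$ that are independent over $\Q(\lambda)$ are therefore independent
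over $\R$. Thus $\cR\subset\Q(\lambda)^d$ in a suitable basis, a fact due
to Kenyon (see \cite{So3}). Liouville's inequality now gives a constant $C$
with
\begin{equation}\label{liouville}
|w|\ge C^{-1}\|w\|^{-C}\qquad(0\ne w\in\cR).
\end{equation}

Until Theorem \ref{selfsim}, assume that $\lambda$ is not Pisot and that
every line has a dense orbit. Choose $\mu\ne\lambda$ with $|\mu|\ge1$, and
let $U$ be the corresponding cocycle. Its mean is zero, by \eqref{scale}.

\begin{prop}
The cocycle $U$ satisfies {\rm(H)}.
\end{prop}

\begin{proof}
Take a recurrence $(x_0,b)$ of size $D+1$ with $u(b)\ne0$, and put
$\psi=\chi(\cdot-b)-\chi$. Define
\[
F_j(x)=\int\psi(z)U(x,\lambda^jz)\,dz,\qquad G_j=\mu^{-j}F_j\circ\sigma^j .
\]
These functions have mean zero, and $G_j(x_0)=u(b)$ for all $j$. Since
$\int\psi=0$, equation \eqref{scale} gives
\[
G_{j+1}(x)-G_j(x)=\mu^{-j-1}\int\psi(z)\,h(T_{\lambda^jz}\sigma^jx)\,dz .
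\]
Cut the support of $\psi$ into cubes of side $\lambda^{-j/2}$. The power
rate for patch frequencies shows that the right side is exponentially small
in $j$. So $G_j$ converges uniformly to a nonconstant continuous function
$G$.

By the cocycle identity,
$F_j(T_tx)-F_j(x)=\int\psi(z)U(T_{\lambda^jz}x,t)\,dz$. The sum
$\sum_j|\hat\psi(\lambda^j\xi)|^2$ is bounded in $\xi$, because
$\hat\psi(0)=0$. The spectral theorem in $L^2(\nu)$ therefore gives
\[
\sum_{j\ge0}\|F_j\circ T_t-F_j\|_2^2\le C\|U(\cdot,t)\|_2^2
\le C\bigl(\osc_xU(x,t)\bigr)^2 .
\]
Take $t=\lambda^ne$ and use $|\mu|\ge1$ to obtain
\[
\sum_{k=0}^n\|G_{n-k}\circ T_{\lambda^ke}-G_{n-k}\|_2^2
\le C\bigl(\osc_xU(x,\lambda^ne)\bigr)^2 .
\]
If (H) fails for $e$, then $\sum_k\|G\circ T_{\lambda^ke}-G\|_2^2<\infty$.
Hence $\sum_k\operatorname{dist}(\lambda^k\xi\cdot e,\mathbb Z)^2<\infty$
for almost every $\xi$ with respect to the spectral measure of $G$. By
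Pisot's theorem \cite[Chapter I]{Sa}, this forces $\xi\cdot e=0$, since
$\lambda$ is not Pisot. So $G$ is invariant under the line $\R e$. That
line has a dense orbit, so $G$ is constant, a contradiction.
\end{proof}

Put $\kappa=5+\lambda/(\lambda-1)$ and $R=\kappa+D+\rho(D+2)+3$. Call $q$
an \emph{$n$-descendant} of $p$ if $q\sim_RT_z\sigma^np$ for some
$|z|\le\kappa(\lambda^n-1)$, and an \emph{exact} one if $q=T_z\sigma^np$.
By \eqref{local}, an $m$-descendant of an $n$-descendant is an
$(n+m)$-descendant. By Lemma \ref{wild}(1), a wild pair has a wild exact
$n$-descendant for every $n$, with $|z|\le(\kappa-5)\lambda^n$. A set of
vectors \emph{occupies scale $j$} if it contains a vector with length in
$(\lambda^{-j-1},\lambda^{-j}]$.

\begin{lem}\label{cluster}
There is $c>0$ such that, for each large $L$, some $n$ has the following
property. Every wild $p$ has a wild exact $n$-descendant $q$ and a finite
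set $Q\subset\cR$ containing $0$ such that:
\begin{enumerate}
\item for each $e\in Q$ we have $|e|\le\eps$, $\|e\|\le\lambda^L$, and
$S_eq\sim_{R+1}q'$ for some exact $n$-descendant $q'$ of $p$;
\item $Q$ occupies at least $cL$ of the scales $0,\dots,L-1$.
\end{enumerate}
\end{lem}

\begin{proof}
We first prove that there is $c_1>0$ with the following property.

\smallskip\noindent$(*)$ \emph{Let $B$ be a ball, let $T_vp'$ be wild for
some $v\in B$, and let $\osc_B\Psi_{p'}\ge N\ge1/c_1$. Then there are at
least $c_1N$ distinct vectors $e_i\in B_{\eps/2}$ and wild pairs
$q_i=T_{v_i}p'$, $v_i\in B$, such that for all $i,j$}
\[
e_j-e_i\in\cR,\quad\|e_j-e_i\|\le N,\quad
S_{e_j-e_i}q_i\sim_{R+1}T_{z_{ij}}q_j\ \text{ with }|z_{ij}|\le1 .
\]

Let $p'=(x,y)$ and $o(z)=a_y(z)-a_x(z)$. Then
$\Psi_{p'}(z)=-u(o(z)-o(0))+O(1)$. For $|z-z'|\le1$, the difference
$o(z)-o(z')$ lies in a fixed finite subset of $\cV$. So $o(B)$ is connected
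in a fixed Cayley graph, and its cardinality is at least a constant times
$N$. Choose a connected subset with about $c'N$ elements, where $c'$ is so
small that its word diameter is at most $N/2$.

For each $o(z)$ in this subset, move from $z$ straight towards $v$ in steps
of length at most $1/2$, and stop at the first $z^*$ with $T_{z^*}p'$ wild.
The pairs met before $z^*$ have a common defect $e$. At those points $o+e$
is a difference of vertices near the origin for a pair in $Z$, and so it
lies in a fixed finite set by Lemma \ref{wild}(4). Hence $\|o(z^*)-o(z)\|$
is bounded. This gives a constant times $N$ wild pairs with distinct values
of $o$.

Cover $P$ by finitely many small sets, and keep the pairs $q_i$ that lie in
the most popular one. Then $q_i\sim_{R+3}T_{z_i}S_{e_i}q_0$ with
$z_i,e_i\in B_{\eps/2}$. Each $e_i+o(v_i)-o(v_0)$ lies in a fixed finite
subset of $\cV$. So a fixed proportion of the $e_i$ are distinct, and
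$\|e_j-e_i\|\le N$ when $N$ is large. Finally,
$S_{e_j-e_i}q_i\sim_{R+1}T_{z_i-z_j}q_j$. This exhibits $e_j-e_i$ as the
difference of a recurrence vector of $x$ and one of $y$, so it lies in
$\cR$. This proves $(*)$.

Now let $p$ be wild. Apply $(*)$ with a fixed $N\geq 2/c_1$ to the pair
$\sigma^mp$ given by Lemma \ref{wild}(3), on the ball
$B_{(\kappa-3)\lambda^m}$. We obtain translates $q,q'$ of $\sigma^mp$ with
$q'\sim_{D+1}S_wq$. Here $m$ is bounded, and $w\ne0$ lies in a finite set,
both independently of $p$. By \eqref{twin} and (H), the oscillation of
$\Psi_{\sigma^np}$ on $B_{(\kappa-1)\lambda^n}$ tends to infinity with $n$,
uniformly over wild $p$.

Given $L$, let $N=\lambda^{c_2L}$, where $c_2\le1$ is small, and apply
$(*)$ to $\sigma^np$ on that ball for a large $n$ independent of $p$. By
\eqref{liouville}, distinct points of $\Lambda_0=\{e_i\}$ are more than
$\lambda^{-L}$ apart. As long as $|\Lambda_k|\geq 2$, choose a subset
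$\Lambda_{k+1}$ with
\[
\operatorname{diam}\Lambda_{k+1}\le\operatorname{diam}\Lambda_k/(2\lambda),
\qquad|\Lambda_{k+1}|\ge|\Lambda_k|/C,
\]
where $C$ depends only on $d$ and $\lambda$. This takes at least $cL$ steps
and ends with one point $e_i$. Each earlier $\Lambda_k$ contains a point
whose distance from $e_i$ is between $\frac12\operatorname{diam}\Lambda_k$
and $\operatorname{diam}\Lambda_k$. These distances lie in different
scales. Take $q=q_i$ and $Q=\Lambda_0-e_i$.
\end{proof}

Let $\cD_n(p)=\{\sigma^nT_zp:|z|\le\kappa+1\}$.

\begin{prop}\label{dense}
Suppose that none of $p_1,\dots,p_l$ is tame on $B_2$, and let $\eta>0$.
There are arbitrarily large $n$ for which every $\cD_n(p_i)$ is
$\eta$-dense in $P$.
\end{prop}

\begin{proof}
First consider one wild pair $p$. We prove the following by induction on
$k$.

\smallskip\noindent$(**)$ \emph{For every $M$ there are an integer $n$, a
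wild pair $q$, finite sets $Q_1,\dots,Q_k$ containing $0$, and an interval
$I\subset[M,\infty)$ of at least $M$ scales, with two properties. For every
$e\in Q_1+\dots+Q_k$, the pair $S_eq$ is an $n$-descendant of $p$. On
average, a scale in $I$ is occupied by at least $ck/2$ of the $Q_i$.}
\smallskip

The case $k=0$ is trivial. To pass to $k+1$, we may assume
$k\lambda^{-M}\le1$. Choose a large $L\ge2M$ with $(k+1)M\le cL/4$, and let
$n'$ be given by Lemma \ref{cluster}. Apply $(**)$ with a parameter larger
than $n'$ and $4kL/c$. Some subinterval $[j,j+L)$ of the resulting $I$ has
average at least $ck/2-c/4$. Pass to a wild exact $(j-n')$-descendant of
$q$, and apply Lemma \ref{cluster} to it. This gives a wild exact
$j$-descendant $\tilde q$ of $q$ and a set $Q$.

In each of $\lambda^jQ_1,\dots,\lambda^jQ_k,Q$, keep only $0$ and the
vectors with scale in $[M,L)$. The average over $[M,L)$ is at least
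$ck/2-c/4+c-c/4=c(k+1)/2$. An element of the new sumset has the form
$\lambda^je+e'$, where $e$ is in the old sumset, $|\lambda^je|\le1$ and
$e'\in Q$. We have $S_{e'}\tilde q\sim_{R+1}T_z\sigma^jq$ with
$|z|\le\kappa(\lambda^j-1)$. Hence
$S_{\lambda^je+e'}\tilde q\sim_RT_z\sigma^jS_eq$ is a $j$-descendant of
$S_eq$, and so a descendant of $p$. This proves $(**)$.

Given $N$, let $s=\lfloor\log_\lambda N\rfloor$, and use $(**)$ with
$M\geq 2s$ and $k$ large. Some scale $j\ge M$ is occupied by at least
$ck/2$ of the sets. By pigeonhole, there are vectors $e_1,\dots,e_{N^2}$
from different sets with every $\lambda^je_i$ within $N^{-2}$ of one vector
$r$, where $\lambda^{-1}\le|r|\le1$. Apply $\sigma^{j-s}$. The partial sum
$\lambda^{j-s}(e_1+\dots+e_i)$ is within $\lambda^{-s}$ of
$i\lambda^{-s}r$. So these partial sums follow a segment of length
comparable to $N$, in steps of size $O(1/N)$.

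Recenter at the middle partial sum, and let $N\to\infty$ along a
subsequence. Since $j-s\to\infty$, \eqref{local} shows that a Hausdorff
limit $J$ of the sets $\cD_{n+j-s}(p)$ contains
\[
J'=\overline{\{T_zS_{tr_\infty}q_\infty:z\in\R^d,\ t\in\R\}}
\]
for some pair $q_\infty$ and some $r_\infty\ne0$. Let $y$ have a dense
orbit under $\R r_\infty$. By minimality, $(x,y)\in J'$ for some $x$. Then
$\{x\}\times\T\subset J'$, and minimality again gives $J'=P$. This proves
the proposition for one wild pair.

Next let $p$ be any pair that is not tame on $B_2$. Some $T_z\sigma^mp$ with
$|z|\le2\lambda^m$ is wild. Otherwise, for each $m$, these pairs would have
a common defect $e_m$ with $|e_m|<\eps$. Uniqueness of defects would give
$e_{m+1}=\lambda e_m$, so $e_0=0$ and $p$ would be tame on $B_2$. By Lemma
\ref{wild}(1), for \emph{every} large $m$ there is then a wild
$q=T_z\sigma^mp$ with $|z|\le(\kappa-3)\lambda^m$. It satisfies
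$\cD_i(q)\subset\cD_{m+i}(p)$ for all $i$. This settles the case $l=1$.

By Lemma \ref{wild}(2) and compactness of $\overline W$, there is $n_0$
such that every wild $q$ has $\cD_i(q)$ $\eta$-dense for some $i\le n_0$.
By induction on $l$, choose a large $m$ for which
$\cD_m(p_1),\dots,\cD_m(p_{l-1})$ are so dense that their images under
$\sigma^i$ are $\eta$-dense for all $i\le n_0$. For one of these $i$, the
set $\cD_{m+i}(p_l)$ is $\eta$-dense as well.
\end{proof}

Proposition \ref{dense} gives density only after many applications of
$\sigma$, at times that we do not control. The next proof removes $\sigma$.
Say that $p$ is \emph{wild at level $n$} if the orbit of $\sigma^{-n}p$
contains a wild pair. By Lemma \ref{wild}(1), it is then wild at all lower
levels.

\begin{thm}[Theorem \ref{C}]\label{pairs}
If $p=(x,y)$ is wild at every level, then its orbit is dense in $P$.
Otherwise the tiles of $x$ and $y$ meet in finitely many ways, up to
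translation.
\end{thm}

\begin{proof}
Suppose $p$ is not wild at some level. For each large $n$, the whole orbit
of $\sigma^{-n}p$ has one defect $e_n$, and uniqueness gives
$e_n=\lambda e_{n+1}$. So there is $s\in\R^d$ such that
\begin{equation}\label{tame}
S_{-\lambda^{-n}s}\,\sigma^{-n}p\ \text{ is tame on every ball, for all large }n.
\end{equation}
By Lemma \ref{wild}(4), such a pair has finitely many patches of each
radius, up to translation. This property is preserved by $\sigma$ and by
the maps $S_e$, which proves the second assertion.

Now let $p$ be wild at every level, and let $J$ be its orbit closure.

\smallskip\noindent\emph{Step 1: $J\cap S_{-r}J\ne\emptyset$ for every
$r\in\R^d$.} Apply Lemma \ref{cluster} with one fixed $L$. It gives a
finite set $F$ of nonzero vectors of length at most $\eps$ such that, for
every $n$, the orbit of $\sigma^{-n}p$ contains pairs $q=(x',y')$ and
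$q'\sim_RS_wq$ with $w\in F$.

Fix a tiling $y_0$. By Lemma \ref{isolate}, none of the pairs
$(y_0,T_wy_0)$, $w\in F$, is tame on $B_2$. By Proposition \ref{dense},
there are arbitrarily large $n$ for which the graphs of all the maps
$T_{\lambda^nw}$, $w\in F$, are as dense as we please. Take such an $n$,
and the corresponding $q,q',w$. Choose $y_1$ with
$(y_1,T_{\lambda^nw}y_1)$ close to $(y_0,T_ry_0)$, and
$z\in B_{\rho(D+2)}$ with $T_zy'\sim_{D+2}\sigma^{-n}y_1$. With
$x_1=\sigma^nT_zx'$, we get
\[
\sigma^nT_zq\sim_{\lambda^n}(x_1,y_1),\qquad
\sigma^nT_zq'\sim_{\lambda^n}(x_1,T_{\lambda^nw}y_1).
\]
Both left sides lie in $J$. In the limit, $J$ contains $(x_0,y_0)$ and
$(x_0,T_ry_0)$ for some $x_0$.

\smallskip\noindent\emph{Step 2: $J$ contains a pair satisfying
\eqref{tame}.} Let $J_0\subset J$ be a minimal set and $p_0\in J_0$.
Suppose $p_0$ is wild at every level. Then Step 1 applies to $J_0$, and
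minimality gives $S_rJ_0=J_0$ for all $r$. Hence $J_0=P$. But $P$ is not
minimal, since it contains the diagonal. So $p_0$ satisfies \eqref{tame}
for some $s$.

\smallskip\noindent\emph{Step 3: $J=P$.} Let $n$ be large. The orbit of
$\sigma^{-n}p$ accumulates at $\sigma^{-n}p_0$, so it contains a pair with
a defect $e$ such that $|\lambda^ne-s|\le1$. It also contains a wild pair.
Move from the first to the second in steps of length at most $1/4$, and let
$q$ be the pair just before the first wild one. Then $S_{-e}q\in Z$, but
$S_{-e}q$ is not tame on $B_{5/4}$. By Lemma \ref{wild}(4),
$S_{-e}q\sim_RT_zq_0$ with $|z|\le1/2$, for some $q_0\in Z_R$ that is not
tame on $B_2$.

Since $Z_R$ is finite, Proposition \ref{dense} lets us choose $n$ in
advance so that $\cD_n(q_0)$ is $\eta$-dense for all such $q_0$. By
\eqref{local}, every element of $\cD_n(q_0)$ agrees on $B_{\lambda^n}$ with
an element of $S_{-\lambda^ne}J$. The vectors $\lambda^ne$ stay bounded as
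$\eta\to0$ and $n\to\infty$. Hence $S_{-s'}J=P$ for some $s'$, and $J=P$.
\end{proof}

\begin{thm}[Theorem \ref{B}]\label{selfsim}
$\T$ is topologically mixing if and only if $\lambda$ is not Pisot and
every line has a dense orbit.
\end{thm}

\begin{proof}
Topological mixing makes every line topologically transitive, and it rules
out nonconstant continuous eigenfunctions. If $\lambda$ is Pisot, choose
$\xi\ne0$ with $\xi\cdot\cR\subset\mathbb Z[\lambda]$. Then
$\lambda^n\xi\cdot b\to0$ modulo $1$, exponentially fast, for $b\in\cR$, and
$\xi$ is the frequency of such an eigenfunction (\cite{So3},
\cite[Theorem 4.1]{CS}).

Conversely, assume both conditions. If $\T$ is not mixing, there is a
proper closed invariant set $J\subset P$ that contains the graph of $T_t$
for arbitrarily large $t$. For such a $t$, choose $N$ with
$\eps\le\lambda^{-N}|t|<\lambda\eps$. The pair
$q_N=(x,T_{\lambda^{-N}t}x)$ has defect $\lambda^{-N}t$, so it is wild.
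Lemma \ref{wild}(1) gives wild pairs $q_{n-1}=T_{z_n}\sigma q_n$ with
$|z_n|\le\lambda$. Then $q_0\in J$, and
$\sigma^{-n}q_0\in T_{B_\kappa}W$ for all $n\le N$.

Let $p\in J$ be a limit of the pairs $q_0$ as $t\to\infty$. For every $n$,
the orbit of $\sigma^{-n}p$ meets $\overline W$. By Lemma \ref{wild}(2),
this excludes \eqref{tame}. So $p$ is wild at every level, and Theorem
\ref{pairs} gives $J=P$, a contradiction.
\end{proof}

\section{Deformed Tiling Spaces}

We now drop the assumptions on $\lambda$ and on lines. A \emph{shape} is an
$\R^d$-valued cocycle $f$ for which the maps $f(x,\cdot)$ are uniformly
bi-Lipschitz homeomorphisms of $\R^d$. The shape parameters of \cite{CS}
give such cocycles by piecewise linear interpolation; see also
\cite{JS,ST}. We identify $\T_f$ with the space $\T$ under the action
\[
T^f_{f(x,z)}x=T_zx .
\]
If $f-g=h(T_zx)-h(x)$, then $x\mapsto T^g_{h(x)}x$ is a conjugacy from
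$\T_f$ to $\T_g$. The mean $L_f$ of $f$ is an invertible linear map. The
action $T^f$ is minimal and uniquely ergodic. The density of its invariant
measure $\nu_f$ with respect to $\nu$ is the normalized Jacobian of $f$.

In this section $U$ is a vector of cocycles representing a basis of $E^+$.
Then $\sigma^*U-MU$ is a coboundary for an expanding matrix $M$. The limit
\[
\Phi(x,z)=\lim_{n\to\infty}M^{-n}U(\sigma^nx,\lambda^nz)
\]
is uniform in $x$ and $z$; it is a finitely additive measure of the kind
studied by Bufetov \cite{B}. The function $\Phi$ is continuous, has mean
zero and satisfies the cocycle identity. Moreover $\Phi-U$ is bounded, and
$\Phi(\sigma x,\lambda z)=M\Phi(x,z)$.

The vectors $e$ with $\Phi(\cdot,e)\equiv0$ form a closed subgroup
invariant under $\lambda^{-1}$, hence a linear subspace. Along this
subspace $U$ is bounded. For $e$ outside it,
$\osc_xU(x,\lambda^ne)\to\infty$. Therefore \emph{condition {\rm(E)} is
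equivalent to {\rm(H)} for $U$}. If $E^+\neq0$ the subspace is proper,
since $U(\sigma^nx,\lambda^nb)=M^nU(x,b)$ on large recurrences.

The next lemma combines Theorem \ref{old} with Solomyak's criterion for
measurable eigenfunctions \cite{So1,ST}. We include the short proof.

\begin{lem}\label{wm}
If $E^+\ne0$, then $(T^f,\nu_f)$ is weakly mixing for almost every $[f]$.
\end{lem}

\begin{proof}
Let $\phi$ be an eigenfunction with frequency $\xi\ne0$ and $|\phi|=1$.
Let $(x,b)$ be a recurrence of size $D+2$, and put
$a_n=f(\sigma^nx,\lambda^nb)$. Let $\Omega$ be the set of tilings that
agree on $B_{|b|+D+2}$ with some $T_zx$, $|z|\le1$. On $\sigma^n\Omega$ we
have $T^f_{a_n}x'\sim_{\lambda^n}x'$, and $\nu_f(\sigma^n\Omega)$ is
bounded below. Approximating $\phi$ by continuous functions shows that
$\xi\cdot a_n\to0$ modulo $1$.

The sequence $\xi\cdot a_n$ satisfies an integer linear recursion, coming
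from the characteristic polynomial of $\sigma^*$. The nearest integers
eventually satisfy it too, which leaves countably many possibilities for
them. Apply this to finitely many recurrences that separate the classes of
$H^1(\T,\R)$. We find that $\xi\cdot[f]$ lies in one of countably many
fixed cosets of $E^-$. For a given coset and a given $L_f$, the
$PF$-component determines $\xi$. The $E^+$-component of $[f]$ must then lie
in a proper affine subspace. Fubini's theorem finishes the proof.
\end{proof}

\begin{thm}[Theorem \ref{A}, first part]\label{generic}
If {\rm(E)} holds, then the classes $[f]$ for which $\T_f$ is not
topologically mixing lie in a countable union of closed null sets.
\end{thm}

\begin{proof}
Choose a space $\mathbb H$ of cocycles that maps isomorphically onto
$H^1(\T,\R^d)$ and contains every component of $U$ times every vector of
$\R^d$. Fix a shape $f_0$ and a small closed ball $\cB$ about $f_0$ in
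$f_0+\mathbb H$. Fix nonzero continuous functions $g_1,g_2:\T\to[0,1]$ that
depend only on a bounded patch. Call $f\in\cB$ \emph{bad} if, for
arbitrarily large $t$, the function $g_1(x)g_2(y)$ vanishes on the graph
$\Gamma_t$ of $T^f_t$. Countably many choices of $\cB,g_1,g_2$ suffice, so
it is enough to put the bad shapes in a closed null set.

We will choose $R$ large depending only on $\cB$, and then $K$ large. A
\emph{test} $\w=(x,b;y,b')$ is a pair of recurrences of size $R$ with
$|b-b'|\le1$. Put
\[
U(\w)=U(x,b)-U(y,b'),\qquad
a_n(f,\w)=f(\sigma^nx,\lambda^nb)-f(\sigma^ny,\lambda^nb').
\]
These quantities depend on bounded patches of $x$ and $y$, and do not
change when $x$ or $y$ is translated slightly. So tests with bounded $|b|$
fall into finitely many classes. For such tests,
$a_n=\lambda^nL_f(b-b')+o(\lambda^n)$. Hence $|a_n|\le C_0\lambda^n$ for
large $n$, where $C_0$ depends only on $\cB$.

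\smallskip\noindent\emph{Step 1: There are $C_K$ and $n_0$ with the
following property. If $f\in\cB$, $n\ge n_0$ and $t$ is large depending on
$n$, then some $(x,y)\in\sigma^{-n}\Gamma_t$ carries tests
$\w_i=(x,b_i;y,b_i')$, $1\le i\le K$, with $|b_i|\le C_K$ and
$|U(\w_i)-U(\w_j)|\ge K$ for $i\ne j$.}

The graph $\Gamma_t$ is invariant under $T^f\times T^f$, and
$f(x,z)=L_fz+o(|z|)$ uniformly on $\cB$. Hence, for bounded $z$,
\begin{equation}\label{slide}
p\in\sigma^{-n}\Gamma_t\ \Longrightarrow\
S_eT_zp\in\sigma^{-n}\Gamma_t\ \text{ for some }e,
\end{equation}
where $e\to0$ uniformly as $n\to\infty$. Write $T^f_tx=T_zx$ for some $x$,
and choose $N$ with $\eps\le\lambda^{-N}|z|<\lambda\eps$. Then
$\sigma^{-N}\Gamma_t$ contains a wild pair. By Lemma \ref{wild}(1),
\eqref{slide} and the inequality $\delta(S_ep)\ge\delta(p)-|e|$, so does
$\sigma^{-n}\Gamma_t$ for all $n_0\le n\le N$.

The matrices $M^{-j}$ are uniformly bounded and $\Phi-U$ is bounded. So,
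once the oscillation in Lemma \ref{wild}(3) is large, it stays large under
further applications of $\sigma$. Given $K'$, there is therefore one $m$
with $\osc_{B_{2\lambda^m}}\Psi_{\sigma^mp}\ge K'$ for all wild $p$. Take a
wild $p\in\sigma^{-n-m}\Gamma_t$ and put $q=\sigma^mp$.

If $K'$ is large, continuity gives many points $z_i\in B_{2\lambda^m}$ at
which the values of $\Psi_q$ are far apart. By pigeonhole, $K$ of them
satisfy $T_{z_i}q\sim_{R+2}T_{v_i}S_{e_i}T_{z_1}q$ with
$|v_i|,|e_i|\le1/2$. Put $b_i=z_i-z_1-v_i$ and $b_i'=b_i-e_i$. Take
$(x,y)=S_eT_{z_1}q$ as in \eqref{slide}. Then
$U(\w_i)=\Psi_q(z_i)-\Psi_q(z_1)+O(1)$, which proves Step 1.

\smallskip\noindent\emph{Step 2: A bad shape has a large correlation at
every level.} Fix a tiling $y_*$. Let $\langle\cdot\rangle_n$ denote the
average over $v\in B_n$, put $\bar g=g_2-\nu_f(g_2)$, and define
\[
c_n(f;\w,\w')=\bigl\langle\bar g(T^f_{v+a_n(f,\w)}y_*)\,
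\bar g(T^f_{v+a_n(f,\w')}y_*)\bigr\rangle_n .
\]
This is continuous in $f$. By minimality and the uniform bi-Lipschitz
bounds, there is $\beta>0$ with
$\nu_f(g_2)\langle g_1(T^f_vx)\rangle_n\ge\beta$ for all $x$, all
$f\in\cB$ and all large $n$.

Let $f$ be bad, and apply Step 1 with a $t$ that witnesses this. Put
$(X,Y)=\sigma^n(x,y)$ and $a_i=a_n(f,\w_i)$. Translating $(X,Y)$ by
$f(X,\lambda^nb_i)$ shows that $\Gamma_t$ contains a pair
$(X_i,T^f_{a_i}Y_i)$ with $(X_i,Y_i)\sim_{(R-D)\lambda^n}(X,Y)$.

Choose $r$, depending only on $\cB$, so that the patch on $B_{r\lambda^n}$
determines the values of $g_2$ along all $T^f$-translations of length at
most $(C_0+1)\lambda^n$, for large $n$. By repetitivity and \eqref{local},
$T^f_sY\sim_{r\lambda^n}y_*$ for some $|s|\le C_1\lambda^n$, where $C_1$
depends only on $\cB$. We choose $R$ large compared with $r$ and $C_1$.
With $x_*=T^f_sX$, it follows that
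\[
g_1(T^f_vx_*)\,g_2(T^f_{v+a_i}y_*)=0\qquad(v\in B_n,\ 1\le i\le K).
\]
Hence
\[
\beta\le\Bigl|\Bigl\langle g_1(T^f_vx_*)\cdot
\frac1K\sum_i\bar g(T^f_{v+a_i}y_*)\Bigr\rangle_n\Bigr| .
\]
If $K\ge2/\beta^2$, the Cauchy--Schwarz inequality gives
$|c_n(f;\w_i,\w_j)|\ge\beta^2/2$ for some $i\ne j$.

\smallskip\noindent\emph{Step 3: For $K$ large, and tests $\w_1,\w_2$ with
$|U(\w_1)-U(\w_2)|\ge K$, we have
$\int_\cB|c_n(f;\w_1,\w_2)|\,df\to0$.}

Choose a unit covector $\ell$ with $\ell(U(\w_1)-U(\w_2))\ge K$, and put
$u_n=\ell M^{-n}U$. The Lipschitz constant of $u_n$ is exponentially small
in $n$. Fix $f\in\cB$ and $N$. For $\zeta\in B_N$ let
$f^\zeta=f+u_n\zeta$. Then
\[
a_n(f^\zeta,\w_i)=a_n(f,\w_i)+\ell(U(\w_i))\,\zeta .
\]
Define $z_i$ by $f(y_*,z_i)=a_n(f,\w_i)$, and put $y_i=T_{z_i}y_*$. We have
\[
T^{f^\zeta}_{v+a_n(f^\zeta,\w_i)}y_*=T^{f^\zeta}_{v+\gamma_i\zeta}\,y_i,
\qquad\gamma_i=\ell(U(\w_i))-u_n(y_*,z_i).
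\]
Now $u_n(y_*,z_i)=\ell\Phi(\sigma^{-n}y_*,\lambda^{-n}z_i)+o(1)$. This is
bounded by a constant $C_2$ that depends only on $\cB$. Take $K\ge2C_2+1$.
Then the $\gamma_i$ are bounded in $n$, and $\gamma=\gamma_2-\gamma_1$
satisfies $|\gamma|\ge1$.

For translations of length $O(n)$, the actions $T^{f^\zeta}$ and $T^f$
differ by $o(1)$. Also $\nu_{f^\zeta}(g_2)\to\nu_f(g_2)$. Thus, uniformly
in $\zeta\in B_N$,
\[
c_n(f^\zeta)=\bigl\langle\bar g(T^f_vy_1)\,\phi_\zeta(v)\bigr\rangle_n+o(1),
\qquad\phi_\zeta(v)=\bar g(T^f_{v+\gamma\zeta}y_2).
\]
Let $k_f(t)=\int\bar g\cdot\bar g\circ T^f_t\,d\nu_f$. Unique ergodicity
gives $\langle\phi_\zeta\phi_{\zeta'}\rangle_n
=k_f(\gamma(\zeta-\zeta'))+o(1)$. Average the $\phi_\zeta$ with the signs
of $c_n(f^\zeta)$, and apply Cauchy--Schwarz. This gives
\[
\limsup_{n\to\infty}\ \avg_{\zeta\in B_N}|c_n(f^\zeta)|\le\eta_f(N):=
\sup_{N'\ge N}\Bigl(\avg_{\zeta,\zeta'\in B_{N'}}
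|k_f(\zeta-\zeta')|\Bigr)^{1/2}.
\]
By Lemma \ref{wm}, $\eta_f(N)\to0$ as $N\to\infty$ for almost every $f$.
Translating $\cB$ by $u_n\zeta$ changes it by a set of measure $o(1)$, and
$|c_n|\le1$. Fubini's theorem and Fatou's lemma therefore give
\[
\limsup_{n\to\infty}\int_\cB|c_n|\,df\le\int_\cB\eta_f(N)\,df .
\]
Letting $N\to\infty$ proves Step 3.

\smallskip
Let $\cB_n$ be the set of $f\in\cB$ with $|c_n(f;\w,\w')|\ge\beta^2/2$ for
one of the finitely many classes of pairs of tests that arise in Step 1.
The sets $\cB_n$ are closed, and their measures tend to zero by Step 3. By
Step 2, every bad shape lies in $\bigcap_{n\ge n_1}\cB_n$, for some $n_1$
independent of the shape.
\end{proof}

\begin{thm}[Theorem \ref{A}, second part]\label{never}
If {\rm(E)} fails and $E^0=0$, then no $\T_f$ is topologically mixing.
\end{thm}

\begin{proof}
First suppose $E^+=0$. By \eqref{scale}, every conjugate of $\lambda$ is an
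eigenvalue of $\sigma^*$, so $\lambda$ is Pisot. By
\cite[Corollary 1.6]{CS}, $\T_f$ is conjugate to a linear image of $\T$.
This is not mixing, by Theorem \ref{selfsim}.

Now suppose $E^+\ne0$, and let $U$ be bounded along $\R e$. Cocycles with
class in $E^-$ are bounded, as one sees by iterating $\sigma^*$ and summing
a geometric series. So $f(x,se)=sL_fe+O(1)$. If $y=T^f_{sL_fe}x$, then
$y=T_{z'}x$ with $z'=se+O(1)$, and for every $z$
\[
|U(y,z)-U(x,z)|=|U(T_zx,z')-U(x,z')|\le C,
\]
where $C$ is independent of $x,s,z$. Choose $z$ with
$\osc_xU(x,z)>C+2$. There are then two nonempty open sets on which the
values of $U(\cdot,z)$ differ by more than $C$. No $T^f_{sL_fe}$ maps a
point of the first into the second.
\end{proof}

\section{One dimensional substitutions}

On the line, minimality supplies the dense orbit required in Theorem
\ref{B}. A self-similar flow is weakly mixing exactly when $\lambda$ is not
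Pisot \cite{So3}. So we obtain:

\begin{cor}
For a primitive nonperiodic substitution on any finite alphabet, the
self-similar tiling flow is topologically mixing if and only if it is
weakly mixing, if and only if $\lambda$ is not Pisot.
\end{cor}

For example, $a\to ab$, $b\to ac$, $c\to d$, $d\to b$ has as its stretching
factor the Salem root of $\lambda^4-\lambda^3-\lambda^2-\lambda+1$. Its
self-similar flow is topologically mixing, although every other eigenvalue
of its matrix has modulus at most one.

The proof of Theorem \ref{generic} is unchanged if $H^1(\T,\R)$ is replaced
by a $\sigma^*$-invariant subspace containing $PF$, and $E^+$ by its
intersection with that subspace. The tile lengths span such a subspace. If
the substitution matrix has irreducible characteristic polynomial, they
embed in $H^1$, since the kernel is a proper rational invariant subspace.

\begin{cor}
If the matrix of a primitive substitution has irreducible characteristic
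polynomial and a second eigenvalue of modulus greater than one, then the
tiling flow is topologically mixing for almost every choice of tile
lengths.
\end{cor}

Both corollaries apply to $a\to ab$, $b\to c$, $c\to aaa$, whose
characteristic polynomial $\lambda^3-\lambda^2-3$ has all three roots
outside the unit circle. The product of its self-similar space with itself
is a planar tiling space that is not topologically mixing, since the
coordinate axes have no dense orbit. It satisfies (E), however, so almost
every deformation of it is topologically mixing.

Two questions remain. First, we have not identified the exceptional shapes
in Theorem \ref{A}. In particular, we have not extended the result of
\cite{KSS} for \emph{every} weakly mixing choice of lengths, or its
analogue for subshifts, beyond two letters. Second, when (E) fails and
$E^0\ne0$, Theorem \ref{A} says nothing. The examples of \cite{DK,KSS} show
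that eigenvalues alone cannot decide that case.

\end{document}
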